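\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\nt}{\nabla_\theta}
\newcommand{\oV}{\overline V}
\newcommand{\bD}{\mathbf D}
\newcommand{\bs}{\boldsymbol\sigma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Av}[1]{\big\langle #1\big\rangle}

\begin{document}

\title[A short proof of $\Gamma$-convergence]{A short proof of the $\Gamma$-convergence of large deviations functionals for slow-fast interacting diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barr\'e, Bernardin, Ch\'etrite, Chopra and Mariani showed that the kinetic rate functional of a slow-fast system of interacting diffusions $\Gamma$-converges, as the ratio $\ve$ of the two time scales vanishes, to a functional of Macroscopic Fluctuation Theory. We give a shorter proof under the same hypotheses. The lower bound comes from one test function, and the upper bound from one linear equation. The argument also supplies a topology and covers every convergent sequence, whereas the original one treats sequences with an expansion in powers of $\ve$.
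\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Take $N$ particles, each with a position $q_i\in\R^n$ and an internal state $\theta_i$ in a compact connected Riemannian manifold $\mc M$ without boundary. They move according to
\begin{equation}\label{eq:sde}
\begin{cases}
dq_i=\ve V(\theta_i)\,dt,\\[2pt]
d\theta_i=-\Gamma(\theta_i)\,\nt\Big[U+\frac1{|\mc V_i|}\sum_{j\in\mc V_i}W(\cdot,\theta_j)\Big](\theta_i)\,dt\\[2pt]
\qquad\quad+\sum_a[(\nt\cdot A_a)A_a](\theta_i)\,dt+\sqrt2\sum_aA_a(\theta_i)\circ dB_i^a .
\end{cases}
\end{equation}
The velocity $V:\mc M\to\R^n$, the potentials $U,W$ and the finitely many vector fields $A_a$ are smooth, and $\Gamma=\sum_aA_a\otimes A_a$. The $B_i^a$ are independent Brownian motions, and $\mc V_i$ lists the particles within distance $R$ of $q_i$. We do not require $W$ to be symmetric. The main examples are models of active matter descending from \cite{Vicsek}, where $\theta_i$ is an orientation.

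For mean field diffusions, the cost of an atypical evolution of the empirical density as $N\to\infty$ was found by Dawson and G\"artner \cite{DG}. For \eqref{eq:sde}, in the local limit $R\to0$ and on the diffusive time scale, their formula becomes a kinetic functional $\mc I_T^\ve$. Barr\'e, Bernardin, Ch\'etrite, Chopra and Mariani \cite[Theorem 1]{BBCCM} identified its $\Gamma$-limit as $\ve\to0$. The limit is finite only on local equilibria $\rho(q,t)G(\theta)$, where it has the form familiar from Macroscopic Fluctuation Theory \cite{MFT}. Among related works, Duong, Lamacz, Peletier and Sharma \cite{DLPS} prove a liminf inequality for the overdamped limit of the Vlasov--Fokker--Planck equation. Bezemek and Spiliopoulos \cite{BS} treat a joint mean field and homogenization limit, with an interaction through the slow variables. Neither covers an interaction which acts on the fast variable and is local in space, and we know of no other proof of the theorem of \cite{BBCCM}.

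In \cite{BBCCM} the lower bound is obtained by matching three orders of a Taylor expansion. As its authors point out, no topology is specified and only sequences $f+\ve f_1+\ve^2f_2+O(\ve^3)$ are considered. Their upper bound introduces three auxiliary vector fields and two auxiliary matrices, and goes through two successive optimizations, the second of which is explained by a Schur complement inequality.

In this paper we replace the expansions by an exact formula for the fast dynamics, \eqref{eq:exact} below. With $\psi$ the solution of the cell problem, the lower bound follows by inserting
\[
\ve^{-1}\phi+\psi\cdot\nabla\phi+\chi\log(f^\ve/G)
\]
in the definition of $\mc I_T^\ve(f^\ve)$, where $\chi$ is a large cut-off function. The entropy production created by the last term absorbs the only nonlinear error, so that no rate of convergence of $f^\ve$ is needed. For the upper bound we prescribe the control and solve one linear equation for the density. The cell problem shows that mass is conserved, and nothing has to be optimized.

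Several ingredients are borrowed. The first two terms of the test function are those of \cite{BBCCM}, an instance of the perturbed test function method \cite{Evans,FK}. For well-behaved profiles, our recovery sequence is the one at which \cite{BBCCM} arrives after optimizing. Controlling the entropy production by the rate functional is a classical idea, used as a separate a priori estimate in \cite{DLPS}. Here it is localized and merged into the test function. The two facts on the limiting functional proved in Appendix~\ref{app:limit} adapt standard arguments from \cite{DG} and \cite[Section 8.1]{AGS}.

Like that of \cite{BBCCM}, our result concerns the functionals. We do not derive $\mc I^\ve_T$ from the particle system.

\subsection{Plan}
Section~\ref{sec:model} recalls the kinetic equation and the standing assumptions. The theorem is stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proof}. Section~\ref{sec:open} mentions what remains open. Two appendices contain the proofs of the auxiliary lemmas. Only textbook results are used without proof.

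\section{The kinetic equation and its equilibria}\label{sec:model}

\subsection{Kinetic equation}
We write $\nabla$ for the gradient in $q$, $d\theta$ for the Riemannian measure, and $|X|_\Gamma^2=X\cdot\Gamma X$. The kinetic equation associated with \eqref{eq:sde} is $\partial_tf+\ve V\cdot\nabla f=\mc D(f)$, where
\begin{equation}\label{eq:D}
\mc D(f)=\nt\cdot\Big(\Gamma\Big[\nt f+f\,\nt\Big(U+\frac{W(f)}{\Pi f}\Big)\Big]\Big),
\end{equation}
with $\Pi f=\int f\,d\theta$ and $W(f)=\int W(\cdot,\theta')f(\theta')\,d\theta'$.

\subsection{Local equilibria}\label{sec:le}
As in \cite{BBCCM}, we assume throughout that exactly one positive probability density $G$ on $\mc M$ satisfies
\begin{equation}\label{eq:G}
\nt G+G\,\nt\big(U+W(G)\big)=0 .
\end{equation}
Let $\av u=\int uG\,d\theta$, and let $\mc S$ be the space of smooth functions on $\mc M$ with $\av u=0$. The generator and the Dirichlet form attached to $G$ are
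\[
Lu=G^{-1}\nt\cdot(G\Gamma\nt u),\qquad \mc E(u,v)=\av{\nt u\cdot\Gamma\nt v}=-\av{v\,Lu},
\]
and we abbreviate $\mc E(u)=\mc E(u,u)$. The velocity and the noise are assumed to be non-degenerate:
\begin{equation}\label{eq:nd}
x\cdot V\text{ is constant only for }x=0,\qquad L:\mc S\to\mc S\text{ is bijective}.
\end{equation}
The second condition is automatic when $\Gamma$ is positive definite, by the solvability of the Poisson equation on a compact manifold. For degenerate $\Gamma$ it is contained in the hypotheses of \cite{BBCCM}, see Remark~\ref{rem:hyp}.

For smooth $f>0$ we have
\begin{equation}\label{eq:le}
\mc D(f)=0\quad\Longrightarrow\quad f=(\Pi f)\,G .
\end{equation}
Indeed, $\mc D(f)=\nt\cdot(f\Gamma\nt h)$ with $h=\log f+U+W(f)/\Pi f$. If this vanishes, integrating it against $h$ gives $\Gamma\nt h=0$. Then $Lh=0$, so $h$ does not depend on $\theta$, and $f/\Pi f$ solves \eqref{eq:G}.

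\section{Main result: the $\Gamma$-limit of the rate functional}\label{sec:main}

\subsection{Preliminaries on densities, $\Gamma$-convergence and $H_{-1}$ norms}
Let $Q=\R^n\times[0,T]$. Integrals over $Q$ are taken with respect to $dq\,dt$. Test functions are smooth and compactly supported, and if they depend on time they vanish near $t=0$ and $t=T$.

The norms in \cite{BBCCM} are defined for positive weights and smooth controls. Accordingly, we work on the set $\mc X$ of smooth functions $f(q,\theta,t)>0$ such that $\int f\,dq\,d\theta=1$ for all $t\in[0,T]$. No further condition is imposed as $|q|\to\infty$. We give $\mc X$ the topology of uniform convergence on compact sets. Functionals $\mc F^\ve:\mc X\to[0,\infty]$ are said to $\Gamma$-converge to $\mc F$ if, for each $f\in\mc X$, we have $\liminf\mc F^\ve(f^\ve)\ge\mc F(f)$ for every family $f^\ve\to f$, and $\limsup\mc F^\ve(f^\ve)\le\mc F(f)$ for at least one.

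At a fixed time, given weights $f(q,\theta)>0$ and $\rho(q)>0$ and a positive definite matrix $\bs$, the weighted $H_{-1}$ norms are the following suprema over test functions:
\begin{align*}
\tfrac14\|g\|^2_{-1,\Gamma f}&=\sup_\varphi\int\big(g\varphi-f|\nt\varphi|_\Gamma^2\big)\,dq\,d\theta,\\
\tfrac14\|b\|^2_{-1,\rho\bs}&=\sup_\phi\int\big(b\phi-\rho\,\nabla\phi\cdot\bs\nabla\phi\big)\,dq .
\end{align*}
Integrating by parts and completing the square, we get
\begin{equation}\label{eq:control}
\|\nt\cdot(\Gamma c)\|^2_{-1,\Gamma f}\le\int\frac{|c|_\Gamma^2}{f}\,dq\,d\theta,\qquad
\|\nabla\cdot(\bs a)\|^2_{-1,\rho\bs}\le\int\frac{a\cdot\bs a}{\rho}\,dq .
\end{equation}

\subsection{The kinetic functional}
Set $\oV=V-\av V$ and $\mc T^\ve=\ve\partial_t+\oV\cdot\nabla$. On the diffusive time scale, and in the frame moving with the mean velocity, the rate functional is
\begin{equation}\label{eq:Ieps}
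\mc I_T^\ve(f)=\frac14\int_0^T\big\|\mc T^\ve f-\ve^{-1}\mc D(f)\big\|^2_{-1,\Gamma f}\,dt .
\end{equation}

\subsection{The linearized operator}
Let $Ku$ be the function $W\big(G(u-\av u)\big)$ minus its mean. Then $K$ is an integral operator with a smooth kernel. Its adjoint in $L^2(G\,d\theta)$ is denoted by $K^*$, and $K1=K^*1=0$. If $f=Gu$, then $W(f)/\Pi f$ and $W(G)+Ku/\av u$ differ by a constant. Hence \eqref{eq:D} and \eqref{eq:G} give the exact formula
\begin{equation}\label{eq:exact}
\begin{split}
\mc D(Gu)&=\nt\cdot\Big(G\Gamma\Big[\nt u+\frac u{\av u}\nt Ku\Big]\Big)\\
&=G\,L(u+Ku)+\nt\cdot\Big(G\,\frac{u-\av u}{\av u}\,\Gamma\nt Ku\Big).
\end{split}
\end{equation}
The last term is quadratic in $u-\av u$. So the linearization $\mc L_G$ of $\mc D$ at a local equilibrium, and its adjoint with respect to $d\theta$, factorize:
\begin{equation}\label{eq:factor}
\mc L_G(Gu)=G\,L(I+K)u,\qquad \mc L_G^\dagger=(I+K^*)L .
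\end{equation}
The \emph{dissipative condition} of \cite{BBCCM} requires $\int G^{-1}g\,\mc L_G(g)\,d\theta<0$ for all $g\neq0$ of integral zero. In terms of $u=g/G$ it reads
\begin{equation}\label{eq:diss}
\mc E(u+Ku,u)>0\qquad\text{for all }u\in\mc S\setminus\{0\}.
\end{equation}
The following consequences of compactness are proved in Appendix~\ref{app:lin}.

\begin{lemma}\label{lem:lin}
Assume \eqref{eq:diss}.
\begin{enumerate}
\item[(i)] $I+K$ and $I+K^*$ are bijections of $\mc S$.
\item[(ii)] There are $s$, $C$ and $(C_j)_{j\ge0}$ such that, for all smooth $u$ and $h$,
\[
\big|\Av{(u-\av u)h}\big|\le C\|h\|_{C^s}\,\mc E(u)^{1/2},\qquad \|Ku\|_{C^j}\le C_j\,\mc E(u)^{1/2}.
\]
\item[(iii)] There is $\kappa\in(0,1]$ such that $\mc E(u+Ku,u)\ge\kappa\,\mc E(u)$ for all smooth $u$.
\end{enumerate}
\end{lemma}

By (i) and \eqref{eq:factor}, the cell problem $\mc L_G^\dagger\psi_k=-\oV_k$ has a unique solution $\psi_k\in\mc S$ for $k=1,\dots,n$. In weak form,
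\begin{equation}\label{eq:cell}
\mc E(u+Ku,\psi_k)=\av{\oV_k\,u}\qquad\text{for all smooth }u .
\end{equation}
The diffusivity and the mobility are the matrices
\begin{equation}\label{eq:matrices}
\bD_{k\ell}=\tfrac12\av{\psi_k\oV_\ell+\psi_\ell\oV_k},\qquad \bs_{k\ell}=\mc E(\psi_k,\psi_\ell).
\end{equation}
The mobility is positive definite: if $\mc E(x\cdot\psi)=0$, then $x\cdot\oV=0$ by \eqref{eq:cell}, and $x=0$ by \eqref{eq:nd}.

\subsection{Statement}

\begin{Theorem}\label{thm:main}
Under the dissipative condition \eqref{eq:diss}, the functionals $\mc I_T^\ve$ $\Gamma$-converge on $\mc X$, as $\ve\to0$, to
\[
\mc I_T(f)=
\begin{cases}
\displaystyle\frac14\int_0^T\|\partial_t\rho-\nabla\cdot\bD\nabla\rho\|^2_{-1,\rho\bs}\,dt&\text{if }f=\rho(q,t)\,G(\theta),\\[8pt]
+\infty&\text{otherwise.}
\end{cases}
\]
\end{Theorem}

\begin{proof}
Combine Propositions~\ref{prop:inf} and~\ref{prop:sup}.
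\end{proof}

Our recovery sequences converge together with all their derivatives. The theorem therefore also holds for each of the topologies $C^k_{\rm loc}$, $1\le k\le\infty$.

\begin{remark}\label{rem:hyp}
The bijectivity of $L$ in \eqref{eq:nd} adds nothing to the hypotheses of \cite{BBCCM}. Injectivity is the non-degeneracy condition imposed there on the $A_a$. The statement of \cite[Theorem 1]{BBCCM} also includes that the range of $\mc L_G$ consists of all functions of integral zero. Read for smooth functions, as it is used there, this gives the surjectivity of $L$ by \eqref{eq:factor}.\footnote{For degenerate $\Gamma$, solvability has to be assumed in one form or the other. On the flat two-dimensional torus take $U=W=0$, $A_2=0$, and for $A_1$ a constant field whose slope is a Liouville number. Then \eqref{eq:diss} holds, but small divisors prevent $\psi$ from existing for some smooth $V$.}
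\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We use two descriptions of the limit. Let $\rho G\in\mc X$. For a test function $\phi(q,t)$ and a vector field $a\in L^1(Q;\R^n)$, set
\[
J(\rho,\phi)=-\int_Q\rho\,\big(\partial_t\phi+\nabla\cdot\bD\nabla\phi+\nabla\phi\cdot\bs\nabla\phi\big),\qquad
\mc C(\rho,a)=\frac14\int_Q\frac{a\cdot\bs a}\rho .
\]
We call the pair $(\rho,a)$ \emph{tame} if it is a smooth solution of
\begin{equation}\label{eq:cont}
\partial_t\rho-\nabla\cdot\bD\nabla\rho+\nabla\cdot(\bs a)=0
\end{equation}
and if each derivative of $(\rho,a)$, of any order $\ge0$, is bounded on $Q$ by a constant times $\rho$. The next lemma does not involve the kinetic problem. It is proved in Appendix~\ref{app:limit}, by duality and mollification.

\begin{lemma}\label{lem:limit}
Let $\rho G\in\mc X$.
\begin{enumerate}
\item[(i)] $\mc I_T(\rho G)=\sup_\phi J(\rho,\phi)$.
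\item[(ii)] If this quantity is finite, there are tame pairs $(\rho_j,a_j)$ such that $\rho_j\to\rho$ in $C^\infty_{\rm loc}(Q)$ and $\limsup_j\mc C(\rho_j,a_j)\le\mc I_T(\rho G)$.
\end{enumerate}
\end{lemma}

\subsection{Two estimates on the fast dynamics}
For smooth functions $u>0$ and $v$ on $\mc M$, let
\[
\mc B(u,v)=-\int v\,\mc D(Gu)\,d\theta,\qquad \mc J(u)=\Av{|\nt u|_\Gamma^2/u}.
\]
The Fisher information $\mc J$ bounds the entropy production from below, and the nonlinear error in the cell problem from above.

\begin{lemma}\label{lem:fast}
There is a constant $C_*$ such that, whenever $0<u\le(1+\kappa)\av u$,
\[
\mc B(u,\log u)\ge\kappa^2\mc J(u),\qquad \big|\mc B(u,\psi)-\av{\oV u}\big|\le C_*\,\mc J(u).
\]
\end{lemma}

\begin{proof}
The hypothesis gives $\mc E(u)/\av u\le(1+\kappa)\mc J(u)$. By the first line of \eqref{eq:exact} and Lemma~\ref{lem:lin}(iii),
\[
\mc B(u,\log u)=\mc J(u)+\frac{\mc E(Ku,u)}{\av u}\ge\mc J(u)-(1-\kappa)\frac{\mc E(u)}{\av u}\ge\kappa^2\mc J(u).
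\]
By the second line of \eqref{eq:exact} and by \eqref{eq:cell},
\begin{equation}\label{eq:error}
\mc B(u,\psi_k)-\av{\oV_ku}=\frac1{\av u}\Av{(u-\av u)\,\nt Ku\cdot\Gamma\nt\psi_k}.
\end{equation}
Lemma~\ref{lem:lin}(ii), with $h=\nt Ku\cdot\Gamma\nt\psi_k$ and $j=s+1$, bounds the absolute value of the right-hand side by a constant times $\mc E(u)/\av u$.
\end{proof}

\subsection{$\Gamma$-liminf}

\begin{proposition}\label{prop:inf}
Assume \eqref{eq:diss}. If $f^\ve\to f$ in $\mc X$, then $\liminf_{\ve\to0}\mc I_T^\ve(f^\ve)\ge\mc I_T(f)$.
\end{proposition}

\begin{proof}
Write $u=f^\ve/G$, omitting the index $\ve$. By the definition of the norm, every test function $\varphi(q,\theta,t)$ satisfies
\begin{equation}\label{eq:test}
\mc I_T^\ve(f^\ve)\ge\int_Q\Big\{\av{\varphi\,\mc T^\ve u}+\ve^{-1}\mc B(u,\varphi)-\av{u\,|\nt\varphi|_\Gamma^2}\Big\}.
\end{equation}

Suppose first that $f$ is not a local equilibrium. By \eqref{eq:le} we can fix $\varphi$ such that $\gamma:=-\int\varphi\,\mc D(f)\,dq\,d\theta\,dt>0$. Moving all derivatives onto $\varphi$ and using the uniform convergence on its support, we see that the right-hand side of \eqref{eq:test} is $\ve^{-1}(\gamma+o(1))$. It tends to $+\infty$.

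Now let $f=\rho G$. Fix a test function $\phi(q,t)$, and then a test function $\chi(q,t)$ with $\kappa^2\chi\ge2C_*|\nabla\phi|$. In \eqref{eq:test} take
\[
\varphi=\ve^{-1}\phi+\Psi+\chi\log u,\qquad \Psi=\psi\cdot\nabla\phi .
\]
In the first term we integrate by parts, using $\log u\;\mc T^\ve u=\mc T^\ve(u\log u-u)$. In the second, $\mc B(u,\phi)=0$ because $\phi$ does not depend on $\theta$. In the third, Young's inequality gives
\[
\av{u|\nt\varphi|_\Gamma^2}\le(1+\ve^{1/2})\av{u|\nt\Psi|_\Gamma^2}+(1+\ve^{-1/2})\chi^2\mc J(u).
\]
Thus $\mc I_T^\ve(f^\ve)\ge\int_Q(X^\ve+\ve^{-1}Y^\ve)$, where
\begin{align*}
X^\ve&=-\Big\langle u\,\Big[\partial_t\phi+\mc T^\ve\Psi+(1+\ve^{1/2})|\nt\Psi|_\Gamma^2\Big]+(u\log u-u)\,\mc T^\ve\chi\Big\rangle,\\
Y^\ve&=\chi\,\mc B(u,\log u)+\nabla\phi\cdot\big[\mc B(u,\psi)-\av{\oV u}\big]-(\ve+\ve^{1/2})\chi^2\mc J(u).
\end{align*}
Outside the support of $\chi$ we have $Y^\ve=0$. On this support $u/\av u\to1$ uniformly, so Lemma~\ref{lem:fast} and the choice of $\chi$ give, for small $\ve$,
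\[
Y^\ve\ge\Big[\tfrac12\kappa^2-(\ve+\ve^{1/2})\chi\Big]\chi\,\mc J(u)\ge0 .
\]
The term $X^\ve$ has a fixed compact support and contains no derivative of $u$. We may therefore pass to the limit $u\to\rho$ in it. Since
\[
\av{\oV\cdot\nabla\Psi}=\nabla\cdot\bD\nabla\phi,\qquad \av{|\nt\Psi|_\Gamma^2}=\nabla\phi\cdot\bs\nabla\phi,\qquad \av{\oV\cdot\nabla\chi}=0,
\]
we get $\int_QX^\ve\to J(\rho,\phi)$. Hence $\liminf\mc I_T^\ve(f^\ve)\ge J(\rho,\phi)$ for every $\phi$, and Lemma~\ref{lem:limit}(i) concludes the proof.
\end{proof}

\begin{remark}
For the sequences considered in \cite{BBCCM} we have $u-\av u=O(\ve)$, so \eqref{eq:error} is $O(\ve^2)$ and one can take $\chi=0$. Lemma~\ref{lem:fast} and parts (ii) and (iii) of Lemma~\ref{lem:lin} serve only to reach arbitrary sequences.
\end{remark}

\subsection{$\Gamma$-limsup}

\begin{proposition}\label{prop:sup}
Assume \eqref{eq:diss}. For every $f\in\mc X$ there are $f^\ve\in\mc X$ such that $f^\ve\to f$ in $C^\infty_{\rm loc}$ and $\limsup_{\ve\to0}\mc I_T^\ve(f^\ve)\le\mc I_T(f)$.
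\end{proposition}

\begin{proof}
Consider first a tame pair $(\rho,a)$. For each $(q,t)$, let $w\in\mc S$ solve
\begin{equation}\label{eq:w}
L(w+Kw)=\oV\cdot\nabla\rho+L(a\cdot\psi),
\end{equation}
which is possible by \eqref{eq:nd} and Lemma~\ref{lem:lin}(i). Set $f^\ve=G(\rho+\ve w)$. The function $w$ is a linear combination of $2n$ fixed elements of $\mc S$, whose coefficients are the components of $\nabla\rho$ and $a$. So $w$ and each of its derivatives are $O(\rho)$, uniformly in $(q,\theta,t)$. In particular $f^\ve\in\mc X$ for small $\ve$, and $f^\ve\to\rho G$ in $C^\infty_{\rm loc}$.

Multiply \eqref{eq:w} by $-\psi_k$ and average. By \eqref{eq:cell},
\[
\av{\oV_kw}=-\av{\psi_k\oV}\cdot\nabla\rho+(\bs a)_k .
\]
Taking the divergence and using \eqref{eq:cont}, we find $\av{\oV\cdot\nabla w}=-\partial_t\rho$. Therefore $r^\ve:=\partial_t\rho+\mc T^\ve w$ belongs to $\mc S$. Since $\mc T^\ve(\rho+\ve w)=\oV\cdot\nabla\rho+\ve r^\ve$, equations \eqref{eq:exact} and \eqref{eq:w} give
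\[
\mc T^\ve f^\ve-\ve^{-1}\mc D(f^\ve)=-\nt\cdot(G\Gamma c^\ve),\qquad
c^\ve=\nt(a\cdot\psi)+\ve\Big[\frac w\rho\,\nt Kw-\nt L^{-1}r^\ve\Big].
\]
The bracket is $O(\rho)$, because $r^\ve$ is $O(\rho)$ and stays in a fixed finite-dimensional subspace of $\mc S$. By \eqref{eq:control}, together with $\mc E(a\cdot\psi)=a\cdot\bs a$ and $\int_Q\rho=T$,
\begin{equation}\label{eq:upper}
\mc I_T^\ve(f^\ve)\le\frac14\int_Q\Big\langle\frac{|c^\ve|_\Gamma^2}{\rho+\ve w}\Big\rangle=\mc C(\rho,a)+O(\ve).
\end{equation}

Now let $f\in\mc X$ be arbitrary. If $\mc I_T(f)=\infty$, take $f^\ve=f$. Otherwise apply \eqref{eq:upper} to the pairs $(\rho_j,a_j)$ of Lemma~\ref{lem:limit}(ii). As $C^\infty_{\rm loc}$ is metrizable, letting $j=j(\ve)$ tend to infinity slowly enough gives the required family.
\end{proof}

\begin{remark}
It is observed in \cite{BBCCM} that \eqref{eq:diss} can be weakened to the description of the kernels and ranges of $\mc L_G$ and $\mc L_G^\dagger$. Our argument gives this variant for the topology $C^1_{\rm loc}$. If $\operatorname{Ker}\mc L_G=\operatorname{Span}(G)$, then $I+K$ is injective, so Lemma~\ref{lem:lin}(i),(ii) and Proposition~\ref{prop:sup} are unchanged. In Proposition~\ref{prop:inf}, replace $\log u$ by $v=u+Ku$. The operator $K(I+K)^{-1}=K-K(I+K)^{-1}K$ has a smooth kernel and kills constants, so \eqref{eq:smoothing} below gives $\mc E(Ku)+\mc E(u)\le C\mc E(v)$. On compact sets it follows that \eqref{eq:error} is $O(\mc E(v))$ and, by \eqref{eq:exact}, that $\mc B(u,v)\ge(1-o(1))\mc E(v)$. Hence $Y^\ve\ge0$ for small $\ve$ if $\chi$ is large on the support of $\phi$. Finally $\av{\chi v\,\mc T^\ve u}\to\chi\rho\av{\oV}\cdot\nabla\rho=0$, by the $C^1$ convergence.
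\end{remark}

\section{Open questions}\label{sec:open}

For applications to the particle system one would like to replace $\mc X$ by a space of measure-valued paths with the weak topology, and to prove equicoercivity there. This is done neither here nor in \cite{BBCCM}. Condition \eqref{eq:diss} describes the fast dynamics only near $G$, and weak convergence does not keep $f^\ve/\Pi f^\ve$ near $G$. A natural hypothesis to try is that the first inequality of Lemma~\ref{lem:fast} holds for all $u>0$. The case of several equilibria, raised in \cite{BBCCM}, is also outside the scope of our argument.

\appendix

\section{The linearized operator: proof of Lemma \ref{lem:lin}}\label{app:lin}

(i) The operator $K$ is compact on $L^2(G\,d\theta)$, and both $K$ and $K^*$ map this space into $\mc S$. If $u+Ku=0$, then $u\in\mc S$, so $u=0$ by \eqref{eq:diss}. By the Fredholm alternative, $I+K$ and $I+K^*$ are invertible on $L^2(G\,d\theta)$. If $u+Ku=h\in\mc S$, then $u=h-Ku\in\mc S$, and likewise for $K^*$.

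\smallskip
(ii) With the $C^\infty$ topology, $\mc S$ is a Fr\'echet space. So $L^{-1}$ is continuous on $\mc S$, by the open mapping theorem. The first bound then follows from the Cauchy--Schwarz inequality and the identity
\[
\Av{(u-\av u)h}=-\mc E\big(u,L^{-1}(h-\av h)\big).
\]
Let $M$ be any integral operator with a smooth kernel $M(\theta,\theta')$ and with $M1=0$. Taking for $h$ the $\theta$-derivatives of $M(\theta,\cdot)$, we obtain
\begin{equation}\label{eq:smoothing}
\|Mu\|_{C^j}\le C_{M,j}\,\mc E(u)^{1/2},\qquad j\ge0 .
\end{equation}
The case $M=K$ is the second bound.

\smallskip
(iii) We may assume $u\in\mc S$. Let $H$ be the completion of $\mc S$ for the scalar product $\mc E$. The operator $P=\frac12(K+L^{-1}K^*L)$ satisfies
\[
\mc E(Pu,v)=\tfrac12\mc E(Ku,v)+\tfrac12\mc E(u,Kv).
\]
By \eqref{eq:smoothing} for $M=K$ and $M=K^*L$, it extends to a continuous map from $H$ to $\mc S$. As an operator on $H$ it is thus self-adjoint, and compact by the Arzel\`a--Ascoli theorem. If $P\ge0$, take $\kappa=1$. Otherwise the bottom of its spectrum is an eigenvalue $\lambda<0$. A corresponding eigenvector $e=\lambda^{-1}Pe$ lies in $\mc S$, so $(1+\lambda)\mc E(e)=\mc E(e+Ke,e)>0$ by \eqref{eq:diss}. Take $\kappa=1+\lambda$. \qed

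\section{The limiting functional: proof of Lemma \ref{lem:limit}}\label{app:limit}

(i) Let $b=\partial_t\rho-\nabla\cdot\bD\nabla\rho$ and $J^*=\sup_\phi J(\rho,\phi)$. Since $J(\rho,\phi)=\int_Q(b\phi-\rho\nabla\phi\cdot\bs\nabla\phi)$, we have $J^*\le\mc I_T(\rho G)$. Suppose that $J^*<\infty$. Optimizing over the multiples of $\phi$ gives
\[
\Big(\int_Qb\phi\Big)^2\le4J^*\int_Q\rho\,\nabla\phi\cdot\bs\nabla\phi .
\]
By the Riesz representation theorem, there is a vector field $a$ with $\mc C(\rho,a)\le J^*$ and $\int_Qb\phi=\int_Qa\cdot\bs\nabla\phi$ for all $\phi$. It is integrable, by the Cauchy--Schwarz inequality, and it solves \eqref{eq:cont} in the sense of distributions. Using a countable dense family of test functions of $q$, we see that $b=-\nabla\cdot(\bs a)$ at almost every fixed time. Then \eqref{eq:control} yields
\[
\mc I_T(\rho G)\le\mc C(\rho,a)\le J^*\le\mc I_T(\rho G).
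\]

\smallskip
(ii) Keep this field $a$. Let $m(q)$ be the probability density proportional to the convolution of $\int_0^T(\rho+|a|)\,dt$ with $\exp(-\sqrt{1+|q|^2})$. Each derivative of this kernel is bounded by a multiple of the kernel, so each derivative of $m$ is $O(m)$. Hence $(m,\bs^{-1}\bD\nabla m)$ is a time-independent tame pair, and its cost $\mc C$ is finite.

For small $\delta>0$, let $\eta_\delta$ be a smooth probability density in $(q,t)$ supported in the open ball of radius $\delta$. On $\R^n\times[\delta,T-\delta]$ define
\[
(\tilde\rho,\tilde a)=(1-\delta)\,\eta_\delta*(\rho,a)+\delta\,(m,\bs^{-1}\bD\nabla m).
\]
This pair is a smooth solution of the linear equation \eqref{eq:cont}, and $\tilde\rho$ has mass one at each time. Each derivative of $\eta_\delta$ is bounded by a multiple of the kernel above. So, for fixed $\delta$, each derivative of $(\tilde\rho,\tilde a)$ is $O(m)$, and hence $O(\tilde\rho)$. The function $(\rho,a)\mapsto a\cdot\bs a/\rho$ is convex, so by Jensen's inequality the cost of $(\tilde\rho,\tilde a)$ on $[\delta,T-\delta]$ is at most $\mc C(\rho,a)+O(\delta)$.

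To return to $[0,T]$, put $\beta=(1-2\delta/T)^{1/2}$ and
\[
(\rho^\delta,a^\delta)(q,t)=\big(\beta^n\tilde\rho,\ \beta^{n+1}\tilde a\big)(\beta q,\ \delta+\beta^2t).
\]
This parabolic scaling preserves \eqref{eq:cont}, the mass and the cost, and the pair $(\rho^\delta,a^\delta)$ is tame. Since $\rho$ is smooth on $Q$, we have $\rho^\delta\to\rho$ in $C^\infty_{\rm loc}(Q)$ as $\delta\to0$. It remains to take $\delta=1/j$. \qed

\end{document}
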